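\documentclass{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\li{\operatorname{li}}
\def\Ei{\operatorname{Ei}}
\def\ord{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcounter{noteno}
\newenvironment{note}{\refstepcounter{noteno}%
	\medbreak\noindent{\bf Note~\thenoteno.}}%
	{\hfill{\Large $\lhd$}\medbreak}

\begin{document}

\title[Differential transcendence]{On the differential transcendence of
logarithms, powers, and the $n$th prime function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flajolet, Gerhold, and Salvy proved that the sequences $\log n$,
$n^\alpha$ ($\alpha\notin\Z$), and $p_n$ (the $n$th prime) are not
holonomic. We show that their generating functions, ordinary as well as
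exponential, satisfy no algebraic differential equation, linear or not.
For powers, this includes the case of irrational exponents left open by
Ostrowski in 1920. The ordinary generating functions are moreover
differentially independent, and remain so when the series
$\sum_p z^p$ is adjoined. The proofs use a criterion based on the Stokes
phenomenon, the Prime Number Theorem, and an upper bound sieve.
\end{abstract}

\maketitle

\begin{small}
\begin{flushright}
\sl Mathematicians have tried in vain to this day\\
to discover some order in the sequence of prime numbers.\\[2mm]
{\sc --- Leonhard Euler} \rm(1751)
\end{flushright}
\end{small}

\section*{Introduction}

A function or power series $y(z)$ is called \emph{differentially
algebraic} if
\begin{equation}\label{ade}
P\bigl(z,y(z),y'(z),\ldots,y^{(r)}(z)\bigr)=0
\end{equation}
for some nonzero polynomial $P$ over~$\C$, and \emph{differentially
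transcendental} otherwise. More generally, a family of functions is
\emph{differentially independent} over a differential field if its
members and all their derivatives are algebraically independent over that
field. A sequence $(f_n)_{n\ge1}$ has an \emph{ordinary} and an
\emph{exponential} generating function,
\[
\sum_{n\ge1}f_nz^n\qquad\hbox{and}\qquad\sum_{n\ge1}f_n\frac{z^n}{n!}.
\]
The sequence is \emph{holonomic} when one of the two, and then also the
other, satisfies a \emph{linear} equation of type~\eqref{ade}. For
nonlinear equations the two series must be examined separately, as the
Bell numbers show~\cite{BDR}.

Answering questions of Gerhold~\cite{Gerhold04}, Flajolet, Gerhold, and
Salvy~\cite{FGS05} proved that logarithms, nonintegral powers, and primes
form non-holonomic sequences. We remove the assumption of linearity from
each of their three results.

\begin{proposition}\label{log-thm}
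Both generating functions of the sequence $\log n$ are differentially
transcendental.
\end{proposition}

\begin{proposition}\label{pow-thm}
Let $\alpha\in\C$. Both generating functions of the sequence $n^\alpha$
are differentially transcendental, unless $\alpha\in\Z$, in which case
both are holonomic.
\end{proposition}

\begin{proposition}\label{prime-thm}
Let $p_n$ be the $n$th prime. Both generating functions of the sequence
$p_n$ are differentially transcendental.
\end{proposition}

Five of these six statements come from a stronger one, which also excludes
equations involving several of the series at once. As usual, $\pi(x)$ is
the number of primes not exceeding~$x$.

\begin{theorem}[Independence]\label{main-thm}
Let $\mathcal F$ be the family of the ordinary and the exponential
generating functions of the sequences
\[
n^\alpha(\log n)^k,\qquad 0\le\Re\alpha<1,\quad k\in\Z_{\ge0},\quad
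(\alpha,k)\ne(0,0).
\]
Let $\mathcal P$ be the family of the ordinary generating functions of
$\pi(n)$ and of the sequences $p_n^\beta$, for all real $\beta>0$. Then:
\begin{itemize}
\item[$(i)$] $\mathcal P$ is differentially independent over the field
$\mathcal M$ of germs of meromorphic functions at $z=1$;
\item[$(ii)$] $\mathcal F\cup\mathcal P$ is differentially independent
over $\C(z)$.
\end{itemize}
\end{theorem}

\noindent
(The condition on $\Re\alpha$ is a normalization, since replacing $\alpha$
by $\alpha+1$ amounts to applying $z\,d/dz$.)

\smallskip

The results of~\cite{FGS05} were reproved and extended to many other
sequences in~\cite{Klazar05,BGKL08,FGS10}, always for linear equations.
The closest nonlinear result that we know is much older.
Ostrowski~\cite{Ostrowski20} proved that $\sum n^\alpha z^n$ is
differentially transcendental for rational nonintegral~$\alpha$, and for
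all $\alpha$ outside an unspecified countable set. He reports in his
introduction that he could not find a rigorous proof for all irrational
exponents, and we are not aware of a later one. Rational exponents are
accessible, for both generating functions, because the coefficients of a
differentially algebraic series lie in a finitely generated field. That
test says nothing about primes, and for $\log n$ it calls for algebraic
independence results that are not known. The Galois theoretic methods
of~\cite{BDR} require a functional equation. Teguia
Tabuguia~\cite{Teguia25} considers algebraic \emph{difference} equations
satisfied by the primes themselves, which is a different question.

\smallskip

Our strategy is as follows. Near a suitable singularity, each series of
Theorem~\ref{main-thm} is approximated by two explicit functions of a
logarithmic variable~$L$, one holomorphic in the upper half-plane and one
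in the lower. A differential equation for the series is inherited by both.
Their discrepancy on the real axis involves infinitely many exponentials
$e^{-\omega L}$, and all but finitely many of these would have to solve
one linearized equation, which is impossible. This is made precise by
Theorem~\ref{jump-thm}. The exponential generating function of the primes
is treated by a separate, arithmetic argument.

\begin{note}
The obstructions used in~\cite{FGS05} do not apply to nonlinear equations.
Put $\lambda(z)=-z^{-1}\log(1-z)$. The function
\[
\frac{\lambda(z)+\log\lambda(z)}{(1-z)^2}
\]
is differentially algebraic, and singularity analysis~\cite{FlOd90} shows
that its coefficients are $n\log n+n\log\log n+O(n)$. This is the very
estimate of $p_n$ from which non-holonomicity is deduced in~\cite{FGS05}.
Our proof uses the asymptotic expansion of $p_n$ to all orders.
\end{note}

\begin{note}
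The principle behind Theorem~\ref{jump-thm} is due to
\'Ecalle~\cite{Ecalle} (see also~\cite{Sauzin}): the homogeneous
components of the logarithm of the Stokes automorphism are derivations,
the \emph{alien derivations}, and they send a solution of a differential
equation to solutions of the linearized equation. We prove the version
that we need directly, so that no resurgence theory is assumed.
\end{note}

\section{Methods}

Throughout, $L$ is a complex variable and
\[
t=e^{-L},\qquad t^\omega=e^{-\omega L},\qquad \partial=\frac{d}{dL}.
\]
We call a function of $L$ \emph{upper} if, for some $\delta,C>0$, it is
holomorphic and $O((2+|L|)^C)$ in the half-plane $\Im L>-\delta$.
\emph{Lower} functions are defined in the same way with $\Im L<\delta$.
By Cauchy's estimates, each of the two classes is a ring closed
under~$\partial$. The following fact is classical.

\begin{theorem}[Uniqueness]\label{uniq-thm}
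Let $c>0$. An upper or lower function that is $O(e^{-c|L|})$ on one of the
two real half-axes vanishes identically.
\end{theorem}

Indeed, division by a power of $L\pm i$ gives a function $f$ that is
holomorphic and bounded in a closed half-plane. Such a function satisfies
$\int_\R\log|f(x)|\,(1+x^2)^{-1}dx>-\infty$ unless it is zero
\cite[Ch.~III]{Koosis}.

\smallskip

Let $\mathcal R$ be the ring of polynomials over $\C$ in indeterminates
$Y_j^{(m)}$, with $1\le j\le r$ and $m\ge0$. For $Q\in\mathcal R$ and a
tuple of functions $F=(F_1,\ldots,F_r)$, we write $Q(F)$ for the result of
substituting $\partial^mF_j$ for $Y_j^{(m)}$.

\begin{theorem}[Jump criterion]\label{jump-thm}
For $1\le j\le r$, let $F_j^+$ be upper, let $F_j^-$ be lower, and let
$d_j(t)=\sum_\omega d_{j,\omega}t^\omega$ be a series that converges for
small $t>0$ and whose exponents lie in $\omega_j+\Z_{\ge0}$ for some real
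$\omega_j\ge1$. Put $d_{j,\omega}=0$ for all other real~$\omega$. Assume
that, for each~$j$, one of the relations
\begin{align}
F_j^-&=F_j^++2\pi i\,d_j(t),\label{J0}\\
F_j^--t^{-1}d_j(t)&=e^{-2\pi it}\bigl(F_j^+-t^{-1}d_j(t)\bigr)\label{J1}
\end{align}
holds for all large real~$L$. Assume also:
\begin{itemize}
\item[(H)] if polynomials $P_1,\ldots,P_r$ satisfy
$\sum_jP_j(\omega)d_{j,\omega}=0$ for all $\omega>1$, then they are all zero.
\end{itemize}
If $Q\in\mathcal R$ is such that $Q(F^+)=O(e^{-c|L|})$ on one of the two
real half-axes, for some $c>0$, then $Q=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{uniq-thm}, we must show that the ideal
$I=\{Q\in\mathcal R: Q(F^+)=0\}$ is zero. Let $\Omega$ be the additive
monoid generated by $1,\omega_1,\ldots,\omega_r$. It has finitely many
elements below any bound. Let $\widehat{\mathcal R}$ be the ring of formal
series $\sum_{\omega\in\Omega}t^\omega Q_\omega$ with
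$Q_\omega\in\mathcal R$, and let $\widehat I$ consist of the series with
all $Q_\omega\in I$. The derivation $\partial$ acts on
$\widehat{\mathcal R}$ by $\partial t^\omega=-\omega t^\omega$ and
$\partial Y_j^{(m)}=Y_j^{(m+1)}$. Define a second derivation $\Delta$,
acting termwise and commuting with $\partial$, by $\Delta t^\omega=0$ and
\[
\Delta Y_j=d_j(t)\quad\hbox{in case \eqref{J0}},\qquad
\Delta Y_j=d_j(t)-tY_j\quad\hbox{in case \eqref{J1}}.
\]
It raises the order in $t$ by at least~$1$. Hence $S=\exp(2\pi i\Delta)$
is a well-defined automorphism that commutes with~$\partial$, and
\begin{equation}\label{logS}
2\pi i\Delta=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}(S-1)^n.
\end{equation}
In the two cases, $SY_j$ equals $Y_j+2\pi i\,d_j$ and
$Y_j+(e^{-2\pi it}-1)(Y_j-t^{-1}d_j)$, respectively. Thus $S$ is the
substitution that expresses $F^-$ in terms of~$F^+$.

We claim that $S$ maps $\widehat I$ into itself. Let $Q\in I$. The
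difference $F^--F^+$ and its derivatives are exponentially small as
$L\to+\infty$, so the same is true of the lower function $Q(F^-)$. By
Theorem~\ref{uniq-thm}, $Q(F^-)=0$. Write $SQ=\sum t^\omega Q_\omega$.
This is a polynomial in the $Y_j^{(m)}$ whose coefficients are convergent
series in~$t$, and the $\partial^mF^+_j$ grow at most polynomially in~$L$.
So for each $\omega'\in\Omega$ there is an $\epsilon>0$ such that
\[
0=Q(F^-)=\sum_{\omega\le\omega'}t^\omega Q_\omega(F^+)
+O(t^{\omega'+\epsilon})\qquad(L\to+\infty).
\]
If $Q_\omega\in I$ for all $\omega<\omega'$, this gives
$Q_{\omega'}(F^+)=O(t^\epsilon)$, whence $Q_{\omega'}\in I$ by
Theorem~\ref{uniq-thm}. The claim follows by induction.

By~\eqref{logS}, $\Delta$ also maps $\widehat I$ into itself. Suppose that
$I\ne0$, and take a nonzero $Q\in I$ of least total degree. It is not
constant. Let $J$ bound the orders $m$ occurring in~$Q$. For $\omega>1$,
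the coefficient of $t^\omega$ in $\Delta Q$ is
\[
\sum_{j\le r,\ m\le J}(-\omega)^md_{j,\omega}\,
\frac{\partial Q}{\partial Y_j^{(m)}},
\]
and it lies in~$I$. By~(H), the vectors
$\bigl((-\omega)^md_{j,\omega}\bigr)_{j,m}$ with $\omega>1$ span
$\C^{r(J+1)}$. Therefore all partial derivatives of $Q$ lie in~$I$, which
contradicts the choice of~$Q$.
\end{proof}

As an illustration, let $\psi=\Gamma'/\Gamma$ and
$F^\pm=\pm\psi'\bigl(\frac12\pm\frac{L}{2\pi i}\bigr)$. The reflection
formula gives $F^--F^+=4\pi^2\sum_{n\ge1}n(-t)^n$. So
Theorem~\ref{jump-thm} applies, and it yields H\"older's theorem on the
differential transcendence of the Gamma function.

\section{The logarithmic sequence and the sequence of powers}\label{pow-sec}

As in~\cite{FGS05,FGS10}, the information is found at $z=-\infty$. To
treat the two kinds of generating function together, let
\[
\varphi_n=1,\quad\kappa(w)=\frac{e^w}{(1+e^w)^2},\qquad\hbox{or}\qquad
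\varphi_n=\frac1{n!},\quad\kappa(w)=\exp(w-e^w).
\]
In both cases $\kappa(w)=-\sum_{n\ge1}n\varphi_n(-e^w)^n$ for $\Re w<0$,
and $\kappa$ and its derivatives are $O(e^{-|\Re w|})$ in the strip
$|\Im w|\le\pi/4$. Put $\Lambda_\alpha(z)=\sum_{n\ge1}\varphi_nn^\alpha z^n$.
For $\Re\alpha<1$ and $L>0$, termwise integration gives
\[
\int_0^\infty\xi^{-\alpha}\kappa(-L-\xi)\,d\xi
=-\Gamma(1-\alpha)\,\Lambda_\alpha(-e^{-L}).
\]
The left side is analytic for all real $L$, so it continues
$\Lambda_\alpha$ along the negative axis.

For $\alpha\in\C$ define, with the principal branch of the power,
\begin{equation}\label{theta}
\Theta_\alpha^\pm(L)=\int_{\R\pm i\pi/4}(L+w)^{-\alpha}\kappa(w)\,dw.
\end{equation}
The function $\Theta_\alpha^+$ and its derivatives with respect to
$\alpha$ are upper, and those of $\Theta_\alpha^-$ are lower (take
$\delta=\pi/8$). For real $L$ and $\Re\alpha<1$, we move the contour to
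the real axis and split it at $w=-L$:
\[
\Theta^\pm_\alpha(L)=\int_0^\infty\xi^{-\alpha}\kappa(\xi-L)\,d\xi
-e^{\mp i\pi\alpha}\,\Gamma(1-\alpha)\,\Lambda_\alpha(-e^{-L}).
\]
The integral on the right is $O(e^{L})$ as $L\to-\infty$, and so are its
derivatives in $\alpha$ and~$L$. Now set
\[
F^\pm_{\alpha,k}=\frac{\partial^k}{\partial\alpha^k}
\left(-\frac{e^{i\pi\alpha}\,\Theta^\pm_\alpha}{\Gamma(1-\alpha)}\right),
\qquad
\Lambda_{\alpha,k}(z)=\sum_{n\ge1}\varphi_nn^\alpha(\log n)^kz^n.
\]
Since $\Lambda_{\alpha,k}$ is the $k$th derivative of $\Lambda_\alpha$
with respect to~$\alpha$, we obtain
\begin{align}
\partial^mF^+_{\alpha,k}(L)&=\partial^m\bigl(\Lambda_{\alpha,k}(-e^{-L})\bigr)
+O(e^L)&&(L\to-\infty),\label{approx}\\
F^-_{\alpha,k}-F^+_{\alpha,k}&=\sum_{n\ge1}\varphi_nv_{\alpha,k}(n)(-t)^n
&&(L>0),\label{powjump}
\end{align}
where
\[
v_{\alpha,k}(n)=n^\alpha\bigl(e^{2\pi i\alpha}(\log n+2\pi i)^k-(\log n)^k\bigr).
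\]

Take finitely many members of $\mathcal F$, of either kind.
Relation~\eqref{powjump} has the form~\eqref{J0}, and we check~(H). A
relation as in~(H) reads
\[
U(n)+\frac{V(n)}{n!}=0\qquad(n\ge2),
\]
where $U$ and $V$ are linear combinations of the expressions
$n^mv_{\alpha,k}(n)$ with $m\ge0$. These expressions are linearly
independent as formal sums of monomials $n^\gamma(\log n)^l$. Indeed,
$m+\alpha$ determines $m$ and~$\alpha$, and the degree of $v_{\alpha,k}$
in $\log n$ is exactly $k$ if $\alpha\ne0$ and exactly $k-1$ if
$\alpha=0$. On the other hand, a nonzero sum of such monomials has the
form
\[
n^a(\log n)^l\bigl(T(\log n)+o(1)\bigr),
\]
where $a$ is real and $T$ is a nonzero trigonometric polynomial with real
frequencies. The function $T$ is uniformly continuous and has positive
mean square, while $\log(n+1)-\log n\to0$. So $T(\log n)$ does not tend
to~$0$, and the sum cannot decrease faster than every power of~$n$. It
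follows that $U=0$ formally, and then that $V=0$ formally. This proves~(H).

Suppose now that the chosen series are differentially dependent over
$\C(z)$. Put $z=-e^{-L}$, so that $z\,d/dz=-\partial$. The relation can be
written $\sum_{\nu\le d}z^\nu Q_\nu(\Lambda)=0$, where
$Q_\nu\in\mathcal R$, $Q_d\ne0$, and $\Lambda$ is the tuple of the
functions $\Lambda_{\alpha,k}(-e^{-L})$. By~\eqref{approx}, these
functions and their derivatives grow at most polynomially in $|L|$ as
$L\to-\infty$. Dividing by $z^d$ and using~\eqref{approx} again, we get
$Q_d(F^+)=O(e^{L/2})$ as $L\to-\infty$. This contradicts
Theorem~\ref{jump-thm}. We have proved:
\begin{equation}\label{Findep}
\hbox{\emph{the family $\mathcal F$ is differentially independent over $\C(z)$.}}
\end{equation}

Proposition~\ref{log-thm} is the case $(\alpha,k)=(0,1)$.
Proposition~\ref{pow-thm} follows from the case $k=0$, because $y$ and
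$zy'$ are differentially algebraic at the same time, and $n^\alpha$ is
holonomic for integral~$\alpha$.

\section{The $n$th prime function: ordinary generating function}

Here the information is found at $z=1$, and we put $z=e^{-t}$, still with
$t=e^{-L}$. A function of $L$ is called \emph{flat} if it is $O(L^{-A})$
for every~$A$ as $L\to+\infty$. The Prime Number Theorem only provides
approximations with flat errors, so that we have one more task than in
Section~\ref{pow-sec}, namely to pass from flatness to exponential decay.

Let
\[
g_\beta(z)=\sum_{n\ge1}p_n^\beta z^n\quad(\beta>0),\qquad
g_*(z)=\sum_{p\ \mathrm{prime}}z^p=(1-z)\sum_{n\ge1}\pi(n)z^n.
\]
We have $p_n^\beta=\beta\int_0^{p_n}y^{\beta-1}dy$, and $y<p_n$ if and only
if $n>\pi(y)$. Summing a geometric series gives the first of the following
formulas, and partial summation gives the second:
\begin{align*}
G_\beta(L)&:=t^\beta(e^t-1)\,g_\beta(e^{-t})
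=\beta t^\beta\int_0^\infty y^{\beta-1}e^{-t\pi(y)}\,dy,\\
G_*(L)&:=t\,g_*(e^{-t})=t^2\int_0^\infty\pi(y)e^{-ty}\,dy.
\end{align*}
Let $\li(y)$ be the logarithmic integral (the principal value of
$\int_0^ydv/\log v$), and let $\Ei(u)=\li(e^u)$. Since
$\li(y)=\log|y-1|+O(1)$ near $y=1$, the function
\[
\Psi_\beta(L)=\beta t^\beta\int_1^\infty y^{\beta-1}e^{-t\li(y)}\,dy
\]
is holomorphic for $\Re L>0$, $|\Im L|<\pi/2$. We write $\Theta^\pm$ for
the functions~\eqref{theta} with $\alpha=1$ and $\kappa(w)=\exp(w-e^w)$.

\begin{lemma}\label{pnt-lem}
The functions $G_\beta-\Psi_\beta$ and $G_*-\Theta^+$ are flat, and so are
all their derivatives. Moreover, for real~$L$,
\begin{equation}\label{thetajump}
\Theta^-=\Theta^++2\pi i\,te^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy's estimates, it suffices to bound the two differences in the
half-strip $|\Im L|\le\pi/8$, $\Re L\to+\infty$. Put $\tau=|t|$ and
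$\lambda=\Re L$, so that $\Re t\ge\tau/2$. We use the Prime Number Theorem
in the form $\pi(y)=\li(y)+O(y/(\log y)^A)$ for every~$A$
\cite[Ch.~6]{MV}.

The range $y\le\tau^{-1/2}$ contributes $O(\tau^{\beta/2})$ to each of
$G_\beta$ and $\Psi_\beta$. In the remaining range, $\log y\ge\lambda/2$,
and both $\pi(y)$ and $\li(y)$ exceed $y/(2\log y)$. Its contribution to
the difference is therefore
\[
\ll\tau^{\beta+1}\lambda^{-A}\int_2^\infty y^\beta
\exp\Bigl(-\frac{\tau y}{4\log y}\Bigr)dy\ll\lambda^{\beta+1-A},
\]
as one sees by splitting the integral at $y=\tau^{-2}$.

In the same way, replacing $\pi(y)$ by $\int_2^ydv/\log v$ for $y\ge2$ and
integrating by parts gives
\[
G_*(L)=t\int_2^\infty\frac{e^{-ty}}{\log y}\,dy+O(\lambda^{-A}).
\]
The substitution $u=L+w$ in~\eqref{theta} gives
$\Theta^\pm=t\int\exp(u-te^u)\,du/u$. By Cauchy's theorem, the contour may
be taken to be the real axis, indented by a half-circle of radius $\log2$
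above the origin for $\Theta^+$ and below it for~$\Theta^-$. The part
$u\ge\log2$ gives the integral just displayed, and the rest
gives~$O(\tau)$. The residue at $u=0$ yields~\eqref{thetajump}.
\end{proof}

We next construct an upper and a lower companion of $\Psi_\beta$. Let
\[
E(u)=\int_0^\infty\frac{e^{-s}}{u-s}\,ds\qquad(u\in\C\setminus[0,\infty)).
\]
The function $e^uE(u)$ is the sum of $\log(-u)$ and an entire function. It
equals $\Ei(u)$ for $u<0$, and its boundary values at $u\pm i0$, for
$u>0$, are $\Ei(u)\mp i\pi$. Rotating the ray of integration by $\pi/4$
away from $u$ and expanding $1/(u-s)$ in powers of $s/u$ gives
\begin{equation}\label{Easym}
\Bigl|E(u)-\sum_{k<N}\frac{k!}{u^{k+1}}\Bigr|\le
\frac{2^{N+1}N!}{|u|^{N+1}}\qquad(\Re u>0,\ N\ge0),
\end{equation}
boundary values included. Define
\begin{align*}
\Phi_\beta^\pm(L)&=\beta t^\beta\int_{L\pm i\pi/2+\R}
\exp\bigl(\beta u-te^uE(u)\bigr)\,du,\\
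a_\beta(t)&=\beta t^\beta\int_0^1y^{\beta-1}e^{-t\li(y)}\,dy.
\end{align*}
The function $t^{-\beta}a_\beta(t)$ is holomorphic for $\Re t<1$.

\begin{lemma}\label{jump-lem}
The function $\Phi_\beta^+$ is upper, $\Phi_\beta^-$ is lower, and
\begin{equation}\label{phijump}
\Phi^\pm_\beta=a_\beta(t)+e^{\pm i\pi t}\,\Psi_\beta\qquad(L>0).
\end{equation}
\end{lemma}

\begin{proof}
By conjugation it suffices to consider $\Phi_\beta^+$. Let
$\Im L>-\pi/4$ and $u=L+i\pi/2+w$ with $w$ real. Then
$te^uE(u)=ie^wE(u)$, and
\[
\Re\bigl(iE(u)\bigr)=\Im u\int_0^\infty\frac{e^{-s}\,ds}{|u-s|^2}
\ge\frac{c}{(1+|u|)^2}
\]
for some absolute $c>0$. With $B=|L|+3$, the modulus of the integrand,
multiplied by $|t^\beta|$, is thus at most $e^{\beta w}$ for $w\le0$ and
at most $e^{\beta w}\exp(-c'e^{w/2}/B^2)$ for $w\ge0$, where $c'>0$ is
absolute. Hence $\Phi^+_\beta$ is holomorphic and $O(B^{4\beta})$.

For $L>0$, we move the contour down to the real axis. At $u=0$ the
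integrand is $O(|u|^{-t})$ with $t<1$. As $\Re u\to-\infty$ it is
$O(e^{\beta\Re u})$. For $u=\sigma+i\eta$ with $0\le\eta\le\pi/2$ and
$\sigma\to+\infty$, estimate~\eqref{Easym} gives
\[
\Re\bigl(e^uE(u)\bigr)=e^\sigma\Bigl(\frac{\cos\eta}{\sigma}
+\frac{\cos\eta+\eta\sin\eta}{\sigma^2}+O(\sigma^{-3})\Bigr)
\ge\frac{e^\sigma}{2\sigma^2},
\]
since $\cos\eta+\eta\sin\eta\ge1$. So the move is legitimate. With
$y=e^u$, the negative half-axis gives $a_\beta$ and the positive one gives
$e^{i\pi t}\Psi_\beta$.
\end{proof}

Thus $\Theta^\pm$ satisfy~\eqref{J0} with $d_*(t)=te^{-t}$, and
$\Phi_\beta^\pm$ satisfy~\eqref{J1} with $d_\beta(t)=ta_\beta(t)$.

\begin{lemma}\label{H-lem}
Any finite family formed of $d_*$ and of series $d_\beta$ with distinct
$\beta>0$ satisfies hypothesis~\emph{(H)}.
\end{lemma}

\begin{proof}
The map $y\mapsto x=-\li(y)$ is an increasing bijection from $(0,1)$ to
$(0,\infty)$. Regard $y$ as a function of~$x$. Then
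\[
d_\beta(t)=t^{1+\beta}\,\widehat T_\beta(t),\qquad
\widehat T_\beta(t)=\int_\R e^{tx}T_\beta(x)\,dx,
\]
where the integrable function $T_\beta$ is $d(y^\beta)/dx$ for $x>0$ and
$0$ for $x\le0$.

Consider a relation as in~(H), with polynomials $P_*$ and $P_\beta$. It
splits according to the class of $\omega$ modulo~$1$. So we may assume
that all the $\beta$ are congruent to one $\sigma\in[0,1)$, and that
$P_*=0$ if $\sigma\ne0$. With $\vartheta=t\,d/dt$, the relation says that
$P_*(\vartheta)d_*+\sum P_\beta(\vartheta)d_\beta=ct$ for a constant $c$,
which is $0$ if $\sigma\ne0$. Dividing by $t^\sigma$, we get
\[
q(t)e^{-t}+\sum_\beta D_\beta\widehat T_\beta(t)=ct,\qquad
D_\beta=P_\beta(\vartheta+\sigma)\,t^{1+\beta-\sigma}\in\C[t,d/dt].
\]
The polynomial $q$ is zero only if $P_*=0$, and the operator $D_\beta$ is
zero only if $P_\beta=0$. By analytic continuation the identity holds on
the imaginary axis, where it is an identity between Fourier transforms of
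tempered distributions. Therefore
\[
q(-d/dx)\,\delta_{-1}+\sum_\beta D_\beta^*T_\beta=-c\,\delta_0',
\]
where $D\mapsto D^*$ is the isomorphism of Weyl algebras with
$t\mapsto-d/dx$ and $d/dt\mapsto x$. Restriction to $x<0$ gives $q=0$.
Restriction to $x>0$ will give $D_\beta=0$ for all $\beta$, once we show
that the functions
\[
x^a\frac{d^m}{dx^m}y^\beta\qquad(a,m\in\Z_{\ge0},\ \beta>0)
\]
are linearly independent over~$\C$.

Put $s=-\log y$. Then $dy/dx=s$ and $ds/dx=-s/y$, so that
\[
\frac{d^m}{dx^m}y^\beta=y^{\beta-m}q_{\beta,m}(s),\qquad
q_{\beta,0}=1,\quad
q_{\beta,m+1}=s\bigl((\beta-m)q_{\beta,m}-q_{\beta,m}'\bigr).
\]
By induction, the polynomial $q_{\beta,m}$ has degree $m-1$ if $\beta-m$
is a negative integer, and degree $m$ otherwise. For a fixed value of
$\beta-m$, these polynomials thus have distinct degrees. It remains to see
that the functions $x^ay^\gamma s^b$, with $a,b\in\Z_{\ge0}$ and
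$\gamma\in\R$, are linearly independent. As a function of~$s$, $x$ is the
sum of $-\log s$ and an entire function. Continuation around $s=0$ shows
that $x$ is transcendental over the ring of entire functions of~$s$.
Finally, the entire functions $y^\gamma s^b=e^{-\gamma s}s^b$ are linearly
independent.
\end{proof}

The passage from flatness to exponential decay rests on estimates of
Gevrey type.

\begin{lemma}\label{gevrey-lem}
Let $Q\in\mathcal R$. If $Q(\Theta^+,\Psi_{\beta_1},\ldots,\Psi_{\beta_{r-1}})$
is flat, then it is $O(e^{-cL})$ as $L\to+\infty$, for some $c>0$.
\end{lemma}

\begin{proof}
Put $\epsilon_N=(N+\log L)/L$. Let $\mathcal G$ be the set of functions
$f$ of a large real variable $L$ for which there exist polynomials
$c_0,c_1,\ldots$ and a constant $C\ge1$ such that
\begin{equation}\label{gev}
\Bigl|f(L)-\sum_{j<N}c_j(\log L)L^{-j}\Bigr|\le C(C\epsilon_N)^N
\end{equation}
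for all $L\ge C$ and all $N\ge0$ with $C\epsilon_N\le1$. The constant $C$
may always be enlarged. The set $\mathcal G$ is a vector space containing
$1$ and $1/L$. It contains the exponentially small functions, since
$e^{-cL}\le(N/(cL))^N$. It is also closed under products. Indeed,
\eqref{gev} implies $|c_j(\log L)L^{-j}|\le2C(C\epsilon_N)^j$ for $j<N$,
so the remainder of order $N$ of a product is a sum of $N+1\le2^N$ terms,
each at most $2C^2(C\epsilon_N)^N$.

We show below that, for every $m\ge0$,
\begin{equation}\label{member}
\partial^m\Theta^+\in\mathcal G,\qquad
L^{-\beta}\partial^m\Psi_\beta\in\mathcal G.
\end{equation}
Granting this, the function in the statement is a finite sum
$\sum L^{\gamma_\nu}f_\nu$, with $f_\nu\in\mathcal G$ and real exponents
$\gamma_\nu$ distinct modulo~$1$. If it is flat, then by uniqueness of
asymptotic expansions all the polynomials $c_j$ of all the $f_\nu$ vanish.
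Taking $N=\lfloor L/(4C)\rfloor$ in~\eqref{gev} gives $f_\nu=O(2^{-N})$,
as required.

For the first half of~\eqref{member}, insert the identity
\[
\frac1{L+w}=\sum_{j<N}\frac{(-w)^j}{L^{j+1}}+\frac{(-w/L)^N}{L+w}
\quad\hbox{in}\quad
\partial^m\Theta^+=(-1)^m\int_{\R+i\pi/4}\frac{\kappa^{(m)}(w)}{L+w}\,dw.
\]
On the contour, $|L+w|\ge\pi/4$ and
$\int|w^j\kappa^{(m)}(w)|\,|dw|\le C^{j+1}j!$, which gives~\eqref{gev}.

For the second half, differentiation under the integral sign gives
\[
\partial^m\Psi_\beta=t^\beta\int_0^\infty e^{\beta u}h(t\Ei(u))\,du,
\]
where $h(X)$ is $e^{-X}$ times a polynomial. Put $u=L+\log L+w$. Then
$t^\beta e^{\beta u}=L^\beta e^{\beta w}$ and $t\Ei(u)=e^wK$, where
$K=L\Re E(u)$. The range $|w|>L/200$ contributes an exponentially small
amount. Indeed, $0<u<1$ contributes $O(t^\beta)$; the factor
$h(t\Ei(u))$ is bounded for $u\ge1$; and $e^wK\ge e^{w/2}$ when $w>L/200$
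and $L$ is large. It remains to show that
\[
f(L)=\int_{|w|\le L/200}e^{\beta w}h(e^wK)\,dw
\]
lies in~$\mathcal G$. Let $N\ge1$ with $N+\log L\le L/200$, and for any
real $w$ put
\[
\rho=\frac{1}{50(N+\log L+|w|)},\qquad
K_N(\zeta)=\sum_{k<N}\frac{k!\,\zeta^k}{\bigl(1+(\log L+w)\zeta\bigr)^{k+1}}.
\]
In the complex disc $|\zeta|\le\rho$ we have
$|K_N(\zeta)-1|\le\frac1{49}+\frac{50}{49}\sum_{k\ge1}49^{-k}<\frac1{10}$.
In the disc $|X-1|\le\frac12$, the function $X\mapsto h(e^wX)$ and its
derivative are bounded by $M(w)=C_1\exp(-e^w/4)$, with $C_1$ depending
only on~$h$. For $j<N$, let $b_j$ be the coefficient of $\zeta^j$ in
$h(e^wK_N(\zeta))$. It does not depend on~$N$, and it is $\exp(-e^w)$
times a polynomial in $\log L$, $w$, and~$e^w$. By Cauchy's estimate,
$|b_j|\le M(w)\rho^{-j}$.

If $|w|\le L/200$, then $\rho L\ge2$ and $u\ge0.99L$. By~\eqref{Easym},
\[
|K-K_N(1/L)|\le3(3N/L)^N\le\min\bigl(\tfrac1{10},(\rho L)^{-N}\bigr).
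\]
In particular $|h(e^wK)|\le M(w)$, so $f$ is bounded, which is the case
$N=0$ of~\eqref{gev}. Moreover,
\[
\Bigl|h(e^wK)-\sum_{j<N}b_jL^{-j}\Bigr|\le3M(w)(\rho L)^{-N}.
\]
If $|w|>L/200$, then $\rho L<4$, so that
$\sum_{j<N}|b_j|L^{-j}\le2M(w)(4/(\rho L))^N$. Define the polynomials
$c_j$ by $c_j(\log L)=\int_\R e^{\beta w}b_j\,dw$. The left side
of~\eqref{gev} is then at most
\[
3\int_\R e^{\beta w}M(w)\Bigl(\frac{200(N+\log L+|w|)}{L}\Bigr)^Ndw.
\]
Since $\int_\R e^{\beta w}M(w)|w|^Ndw\le C_2^{N+1}N!$ for some constant
$C_2$, this is at most $C(C\epsilon_N)^N$ for a suitable~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
$(i)$ Suppose that $g_*,g_{\beta_1},\ldots,g_{\beta_{r-1}}$ are
differentially dependent over~$\mathcal M$, which is also the field of
meromorphic germs at $t=0$. Let
$G=(G_*,G_{\beta_1},\ldots,G_{\beta_{r-1}})$. We have
$d/dz=t^{-1}e^t\partial$. The derivatives of the $g$'s are therefore
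obtained from those of the $G$'s by an invertible triangular linear
substitution, whose coefficients lie in the ring of finite sums
$\sum t^\gamma c_\gamma(t)$ with $\gamma\in\R$ and $c_\gamma\in\mathcal M$.
So $G$ satisfies a nontrivial relation with coefficients in that ring.

Expand the coefficients in powers of $t$, and let $Q\in\mathcal R$,
$Q\ne0$, be the coefficient of the lowest power that occurs. By
Lemmas~\ref{pnt-lem} and~\ref{jump-lem}, the derivatives of $G$ grow at
most polynomially in~$L$. Hence $Q(G)=O(t^\epsilon)$ as $L\to+\infty$, for
some $\epsilon>0$. By Lemma~\ref{pnt-lem},
$Q(\Theta^+,\Psi_{\beta_1},\ldots)$ is flat, and by
Lemma~\ref{gevrey-lem} it is exponentially small. By~\eqref{phijump},
$\Phi_\beta^+-\Psi_\beta$ is exponentially small together with its
derivatives, so $Q(\Theta^+,\Phi^+_{\beta_1},\ldots)$ is exponentially
small too. Theorem~\ref{jump-thm} applies by~\eqref{thetajump},
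\eqref{phijump}, and Lemma~\ref{H-lem}. It gives $Q=0$, a contradiction.

$(ii)$ We work with germs of functions as $t\to0^+$. The exponential
generating functions in $\mathcal F$ are entire, so they belong
to~$\mathcal M$. For the ordinary ones, we use the classical expansion
(see~\cite{Flajolet99})
\[
\sum_{n\ge1}n^\alpha e^{-nt}=\Gamma(1+\alpha)\,t^{-1-\alpha}
+\sum_{j\ge0}\zeta(-\alpha-j)\frac{(-t)^j}{j!}
\qquad(\Re\alpha>-1,\ 0<t<2\pi)
\]
and its derivatives with respect to~$\alpha$. They show that any finite
subset of $\mathcal F$ lies in a differential field
$\mathcal K=\mathcal M(\log t,t^{\alpha_1},\ldots,t^{\alpha_l})$. This
field is differentially algebraic over~$\mathcal M$. By~$(i)$ and the
additivity of the differential transcendence degree
\cite[Ch.~II]{Kolchin}, $\mathcal P$ is differentially independent
over~$\mathcal K$. Together with~\eqref{Findep}, this proves~$(ii)$.
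\end{proof}

The case $\beta=1$ is the first half of Proposition~\ref{prime-thm}.

\section{The $n$th prime function: exponential generating function}\label{egf-sec}

We now show that $\widehat g(z)=\sum_{n\ge1}p_nz^n/n!$ is differentially
transcendental. An equation for $\widehat g$ would impose linear relations
on the gaps that follow $p_\ell$, for most \emph{prime} indices~$\ell$,
and a sieve shows that such relations are too rare.

We use the following upper bound. For fixed $N\ge1$, and uniformly for
$x\ge100$ and integers $0<h_1<\cdots<h_N\le x$,
\begin{equation}\label{sieve}
\#\{p\le x:\ p,p+h_1,\ldots,p+h_N\hbox{ are all prime}\}
\ll_N\frac{x(\log\log x)^N}{(\log x)^{N+1}}.
\end{equation}
This is \cite[Th.~5.7]{HR}, combined with the standard bound
$O((\log\log x)^N)$ for the singular series.

Let $\mathcal H$ be the ring of Hurwitz series $\sum_{n\ge0}b_nz^n/n!$
with all $b_n\in\Z$. It contains $z$ and $\widehat g$, and it is closed
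under $D=d/dz$. Suppose that $\widehat g$ satisfies~\eqref{ade}. The
coefficients of $P$ solve a linear system over~$\Q$, so we may take
$P\in\Z[z,Y_0,\ldots,Y_r]$. We choose $P$ of least total degree in the
$Y_j$. Then the series
\[
A_j=\frac{\partial P}{\partial Y_j}(z,\widehat g,\ldots,D^r\widehat g)
\in\mathcal H
\]
are not all zero. Put $\mathcal L=\sum_jA_jD^j$.

Let $\ell$ be a prime. By Leibniz's formula, $D^\ell$ is a derivation of
$\mathcal H/\ell\mathcal H$, and it annihilates~$z$. Applying it to the
equation, we find
\begin{equation}\label{cong}
\mathcal L\Bigl(\sum_{n\ge0}p_{\ell+n}\frac{z^n}{n!}\Bigr)
=\mathcal L(D^\ell\widehat g)\in\ell\mathcal H.
\end{equation}
Let $m$ be the maximum of $j-\ord A_j$ over the nonzero $A_j$, where
$\ord$ is the order of vanishing at~$0$. Then
$\mathcal L(z^n)=\chi(n)z^{n-m}+O(z^{n-m+1})$. The polynomial $\chi$ is
not zero, being a nontrivial combination of the falling factorials
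$n(n-1)\cdots(n-j+1)$. Fix an integer $n_0\ge|m|$ such that $\chi(n)\ne0$
for $n>n_0$. For $n>n_0$, let $\mu_n$ be the coefficient of
$z^{n-m}/(n-m)!$ in $\mathcal L(\sum b_kz^k/k!)$. It is a linear form in
$b_0,\ldots,b_n$ with integer coefficients, in which $b_n$ does occur.
By~\eqref{cong},
\[
\mu_n(p_\ell,\ldots,p_{\ell+n})\equiv0\pmod\ell
\qquad\hbox{for every prime }\ell.
\]

Take $N=3n_0+8$. The forms $\mu_{n_0+1},\ldots,\mu_N$ are linearly
independent. Among their integer combinations, we can therefore fix
$N-n_0-1$ independent forms that vanish at $(1,\ldots,1)$. Their common
kernel $W\subset\Q^{N+1}$ has dimension $n_0+2$. Each of these forms takes
a value divisible by $\ell$ at the vector of gaps
\[
h(\ell)=(0,\ p_{\ell+1}-p_\ell,\ \ldots,\ p_{\ell+N}-p_\ell).
\]

Let $X$ be large and $H=(\log X)^3$. Since
\[
\sum_{n\le2X}(p_{n+N}-p_n)\ll X\log X,
\]
only $O(X/(\log X)^2)$ indices $n\le2X$ have $p_{n+N}-p_n>H$. Hence there
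are $\gg X/\log X$ primes $\ell\in(X,2X]$ with $p_{\ell+N}-p_\ell\le H$.
For such a prime, the values of our forms at $h(\ell)$ are multiples of
$\ell$ of size $O(H)$, so they are zero. That is, $h(\ell)\in W$.

A point of $W$ is determined by $n_0+2$ suitably chosen coordinates. So
$W$ contains $O(H^{n_0+2})$ integer points with coordinates in $[0,H]$.
Apply~\eqref{sieve} to each possible value of $h(\ell)$, with
$x\asymp X\log X$ chosen so that $p_\ell\le x$. The number of these primes
$\ell$ is then
\[
\ll H^{n_0+2}\,\frac{X(\log\log X)^N}{(\log X)^N}
=\frac{X(\log\log X)^N}{(\log X)^2}=o\Bigl(\frac X{\log X}\Bigr).
\]
This contradiction completes the proof of Proposition~\ref{prime-thm}.

\begin{note}
Congruences for Hurwitz series that solve differential equations are a
classical subject, going back at least to Fujiwara~\cite{Fujiwara}, and
the derivation $D^\ell$ is the one that underlies the notion of
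$p$-curvature. Seki~\cite{Seki} has recently combined small gaps between
primes with linear algebra to turn congruences into equalities, in a
different problem about~$p_n$.
\end{note}

\section{Conclusion}

The paper~\cite{FGS05} ends with three kinds of obstruction, which are
asymptotic, analytic, and arithmetic. Each has a counterpart for nonlinear
equations.

\medskip
{\bf1. \emph{Complete asymptotic expansions}}.
An iterated logarithm in an expansion is no longer an obstruction, but the
expansion as a whole can be one. Suppose that $u_n=p_n+O(n/(\log n)^A)$
for every~$A$. Replacing $p_n$ by $u_n$ changes $G_1$ and its derivatives
by flat functions. So our proof shows that $\sum u_nz^n$ is differentially
transcendental over~$\mathcal M$. It applies for instance to
$u_n=\li^{-1}(n)$.

\medskip
{\bf2. \emph{Infinitude of exponents}}.
A differentially algebraic function may have infinitely many
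singularities, and even a natural boundary, as theta series do. In the
setting of Theorem~\ref{jump-thm}, what must be finite is the set of
exponents $\omega$ that occur in the logarithm of the jump. For
$\sum p_nz^n$ these are all the integers $\omega\ge2$. The corresponding
coefficients are the moments
$\int_0^1(-\li y)^k\,dy/k!$, which involve the logarithmic integral only
on the interval $(0,1)$.

\medskip
{\bf3. \emph{Congruences}}.
The argument of Section~\ref{egf-sec} needs integer coefficients, and for
this reason $\widehat g$ is absent from Theorem~\ref{main-thm}. Since
$\widehat g$ is entire, part~$(i)$ of that theorem and
Proposition~\ref{prime-thm} show that $\mathcal P\cup\{\widehat g\}$ is
differentially independent over $\C(z)$. We have not been able to decide
whether $\mathcal F\cup\{\widehat g\}$ is. A positive answer would allow
$\widehat g$ to be added to the family of Theorem~\ref{main-thm}$(ii)$.

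\end{document}
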